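\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Vu}{V\~u Ng\d{o}c}

\begin{document}
\title{The singular Poincar\'e lemma by two integrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the singular Poincar\'e
  lemma of Miranda and \Vu, for every Williamson type and every
  $r\leq n$. A primitive along a single vector field is given by an
  explicit integral, and the theorem follows by running the textbook
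  proof of the Poincar\'e lemma twice. No Borel resummation is needed.
\end{abstract}
\maketitle

\section{Introduction}

The classical Poincar\'e lemma can be proved one variable at a time.
Integrating in the first variable removes the first coefficient of a
closed $1$-form. The other coefficients are then independent of that
variable, and one goes on to the next.

The singular Poincar\'e lemma deals with the relations
$X_i(g_j)=X_j(g_i)$ when the coordinate vector fields are replaced by
linear vector fields $X_1,\dots,X_r$ on $\RM^{2n}$ spanning a Cartan
subalgebra of $\mathfrak{sp}(2r,\RM)$. A common primitive of the $g_i$
need not exist. The lemma says that it does exist once a suitable
first integral has been subtracted from each $g_i$.

For $r=n$ the analytic version is due to Vey \cite{vey}. Eliasson
stated the smooth version, for use in his normal form theorem, and
proved the elliptic case \cite{eli1,eli2}. A single hyperbolic field
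was treated in \cite{gs,cv,eli1}, and with parameters in
\cite{miranda}. The general theorem was proved by Miranda and \Vu\
\cite{mv}. Later work applies it to foliated cohomology \cite{ms}, or
revisits the related focus-focus normal form in dimension four
\cite{chaperon,vw}. We know of no other proof of the general
statement.

The proof in \cite{mv} starts from three decomposition results, one
for each type of component. In the two non-elliptic cases these
require a formal solution, a Borel resummation and the solution of a
flat equation. For a focus-focus pair the last step uses a theorem of
Guillemin and Schaeffer twice. An induction on the components follows.
At each stage the first integrals already found have to be corrected,
by cases and with further resummations.

The purpose of this note is to replace that argument by two
observations. The first is algebraic. The function $X_j(g_i)=X_i(g_j)$
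is a derivative along both $X_i$ and $X_j$, so it carries no
obstruction to integration along either field. Hence the symmetric
matrix $(X_j(g_i))$ can be integrated twice by the classical method,
like a Hessian, and this gives the theorem. No first integral is ever
corrected, and the two fields of a focus-focus pair are treated one at
a time.

The second is analytic. Eliasson solves $X(v)=u$, for a hyperbolic
field $X$ and a flat function $u$, by integrating along the flow from
the transversal $|y|=|x|$ (see \cite{eli1} and \cite[\S3.2]{mv}). We
average his formula over the transversals $|y|=e^{2s}|x|$ against a
signed weight with vanishing exponential moments. The result is smooth
whenever $u$ has no resonant Taylor terms, flat or not. The same
formula serves for the hyperbolic field of a focus-focus pair.

The weight comes from Stieltjes' example of an indeterminate moment
problem \cite{stieltjes}. Prescribing moments in order to match all
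Taylor coefficients at once is the idea behind the extension operators
of Seeley \cite{seeley} and Stein \cite[Ch.~VI]{stein}. Our one
estimate, in which a high order of vanishing beats the expansion of
the flow, is of the kind used by Nelson \cite{nelson} and by Guillemin
and Schaeffer \cite{gs}. Everything we use is proved below.

\section{The result}

Let $\E$ be the space of germs at $0$ of real $\mathcal C^\infty$
functions on $\RM^{2n}$, with coordinates $(x_1,y_1,\dots,x_n,y_n)$,
and let $r\leq n$. By Williamson's theorem \cite{williamson}, a Cartan
subalgebra of $\mathfrak{sp}(2r,\RM)$ has, in suitable linear
symplectic coordinates, a basis $X_1,\dots,X_r$ made of components of
the following types.
\begin{itemize}
\item An \emph{elliptic} field, with Hamiltonian $q_i=x_i^2+y_i^2$:
  \[ X_i=2(x_i\partial_{y_i}-y_i\partial_{x_i}). \]
\item A \emph{hyperbolic} field, with Hamiltonian $q_i=x_iy_i$:
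  \[ X_i=y_i\partial_{y_i}-x_i\partial_{x_i}. \]
\item A \emph{focus-focus pair}, with Hamiltonians
  $q_i=x_iy_i+x_{i+1}y_{i+1}$ and $q_{i+1}=x_iy_{i+1}-x_{i+1}y_i$:
  \begin{align*}
    X_i&=y_i\partial_{y_i}+y_{i+1}\partial_{y_{i+1}}
         -x_i\partial_{x_i}-x_{i+1}\partial_{x_{i+1}},\\
    X_{i+1}&=x_{i+1}\partial_{x_i}-x_i\partial_{x_{i+1}}
         +y_{i+1}\partial_{y_i}-y_i\partial_{y_{i+1}}.
  \end{align*}
\end{itemize}
These fields commute. Each component involves its own \emph{block} of
two or four coordinates. We regard the last $2n-2r$ coordinates as one
more block.

\begin{thm}[Miranda--\Vu\ \cite{mv}]\label{thm:main}
  Suppose that $g_1,\dots,g_r\in\E$ satisfy $X_i(g_j)=X_j(g_i)$ for
  all $i,j$. Then there are $G,f_1,\dots,f_r\in\E$ such that, for all
  $i,j\in\{1,\dots,r\}$,
  \[ X_j(f_i)=0\qquad\text{and}\qquad g_i=f_i+X_i(G). \]
\end{thm}

\section{Preliminaries}

\subsection{Rotations and saddles}
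Denote by $\phi^j_t$ the flow of $X_j$. We call $X_j$ a
\emph{rotation} if it is elliptic or is the second field of a
focus-focus pair. Its flow is then $2\pi$-periodic. It preserves every
\emph{box}, that is, every product of open Euclidean balls centred at
$0$, one in each block.

Otherwise we call $X_j$ a \emph{saddle}. We then write
$z=(x,y)\in\RM^d\times\RM^d$ for its block, where $d=1$ or $2$, and
$w$ for the other coordinates, so that
\[ \phi^j_t(x,y,w)=(e^{-t}x,e^ty,w). \]
The formulas for the fields show the following.
\begin{itemize}
\item[$(*)$] For $l\neq j$, the flow of $X_l$ either acts on $w$
  alone, or fixes $w$ and rotates each of the vectors $x$ and $y$. So
  it preserves $|x|$ and $|y|$, as well as degrees in $x$ and in $y$.
\end{itemize}

\subsection{Non-resonant functions}
\begin{defn}
  Let $\N_j\subset\E$ be the following subspace.
  \begin{itemize}
  \item If $X_j$ is a rotation, $u\in\N_j$ means that the mean
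    $\frac1{2\pi}\int_0^{2\pi}u\circ\phi^j_t\,dt$ vanishes near $0$.
  \item If $X_j$ is a saddle, let $\sum u_{ab}(w)x^ay^b$ be the Taylor
    series of $u$ along $z=0$. Then $u\in\N_j$ means that the
    coefficients $u_{ab}$ with $|a|=|b|$ vanish on a common
    neighbourhood of $w=0$.
  \end{itemize}
\end{defn}

\begin{lemma}\label{lem:N}
  For all $j$ and $l$ we have $X_j(\E)\subset\N_j$ and
  $X_l(\N_j)\subset\N_j$.
\end{lemma}
\begin{proof}
  For a rotation $X_j$, the derivative of a periodic function has mean
  zero, and taking the mean commutes with $X_l$. A saddle $X_j$
  multiplies $u_{ab}(w)x^ay^b$ by $|b|-|a|$, and the other fields
  preserve $|a|$ and $|b|$ by $(*)$.
\end{proof}

\subsection{A weight with vanishing moments}
\begin{lemma}\label{lem:rho}
  There is an even smooth function $\rho\colon\RM\to\RM$, decaying
  with all its derivatives faster than any exponential, such that
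  \[
  \int_\RM\rho(s)\,ds=1,\qquad
  \int_\RM\rho(s)e^{ks}\,ds=0\quad\text{for }k\in\ZM\setminus\{0\}.
  \]
\end{lemma}
\begin{proof}
  Stieltjes' function $\sigma(s)=e^{-s^2}\sin(2\pi s)$ is odd. For
  $k\in\ZM$, shifting $s$ by $k/2$ gives
  $\int\sigma(s)e^{ks}ds=(-1)^ke^{k^2/4}\int\sigma=0$. The function
  $\rho(s)=c\int_s^\infty\sigma$ is even and has the required decay.
  Integration by parts gives $\int\rho(s)e^{ks}ds=0$ for $k\neq0$, and
  $\int\rho=c\int s\,\sigma(s)\,ds=c\,\pi^{3/2}e^{-\pi^2}$. Take
  $c=\pi^{-3/2}e^{\pi^2}$.
\end{proof}

\section{A special primitive along one vector field}

In this section $j$ is fixed and $\phi_t=\phi^j_t$.

\begin{prop}\label{prop:one}
  For every $u\in\N_j$ there is $v\in\E$ with $X_j(v)=u$ such that:
  \begin{enumerate}
  \item for every $l$, including $l=j$, if $u\in\N_l$ then $v\in\N_l$;
  \item for every $l\neq j$, if $X_l(u)=0$ then $X_l(v)=0$.
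  \end{enumerate}
\end{prop}

We represent $u$ on a box where it satisfies all those conditions
$u\in\N_l$ and $X_l(u)=0$ that hold for its germ.

\subsection{Proof for a rotation}
As in \cite{eli1,mv}, put
\[ v=\frac1{2\pi}\int_0^{2\pi}t\,(u\circ\phi_t)\,dt. \]
Integration by parts shows that $X_j(v)$ is $u$ minus its mean, so
$X_j(v)=u$. Since the flows commute and $(*)$ holds, each
$u\circ\phi_t$ satisfies on the box the same conditions as $u$. Hence
so does $v$. \qed

\subsection{Proof for a saddle}
Write the box as $B\times W$, with $z\in B$ and $w\in W$. Multiply $u$
by a smooth function of $|z|$ that equals $1$ near $0$ and has compact
support in $B$, and extend the product by zero to $\RM^{2d}\times W$.
The germ of $u$ is unchanged, and by $(*)$ the hypotheses in (1) and
(2) are preserved.

On the dense open set $\Omega=\{x\neq0,\ y\neq0\}$ of
$\RM^{2d}\times W$, the function $\tau=\frac12\ln(|y|/|x|)$ satisfies
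$\tau\circ\phi_t=\tau+t$. Define on $\Omega$
\begin{equation}\label{eq:K}
  Ku=\int_\RM\rho(s)\left(\int_{s-\tau}^0u\circ\phi_t\,dt\right)ds .
\end{equation}
By the decay of $\rho$, the same formula converges absolutely for any
continuous function of polynomial growth in $z$. The inner integral is
the primitive of $u$ along the flow that vanishes on $\{\tau=s\}$.
Since $\int\rho=1$, we get $X_j(Ku)=u$ on $\Omega$. We show that $Ku$
extends to a smooth function $v$ with the required properties.

Fix $N\geq1$ and write $u=P+R$, where $P$ is the Taylor polynomial of
$u$ in $z$ of degree less than $N$.

\medskip\noindent\textbf{1. The polynomial part.}
As $u\in\N_j$, each term $\mu=u_{ab}(w)x^ay^b$ of $P$ has
$k=|b|-|a|\neq0$. We have $\mu\circ\phi_t=e^{kt}\mu$, so
Lemma~\ref{lem:rho} gives
\begin{equation}\label{eq:monomial}
  K\mu=\mu\int_\RM\rho(s)\,\frac{1-e^{k(s-\tau)}}{k}\,ds=\frac{\mu}{k}.
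\end{equation}
Thus $KP$ is a polynomial in $z$ of degree less than $N$, with
coefficients smooth in $w$ and no term with $|a|=|b|$.

\medskip\noindent\textbf{2. The remainder.}
Exchanging the two integrals in \eqref{eq:K} gives
\begin{equation}\label{eq:split}
  KR=\int_{-\infty}^0(\theta_-R)\circ\phi_t\,dt
     -\int_0^{\infty}(\theta_+R)\circ\phi_t\,dt,
\end{equation}
where $\theta_-=\int_{-\infty}^\tau\rho$ and
$\theta_+=\int_\tau^\infty\rho$. We estimate the second integral. The
first is treated in the same way, exchanging $x$ with $y$ and $t$ with
$-t$.

The function $\theta_+$ is homogeneous of degree $0$ in $z$. On the
sphere $|z|=1$ we have $|x|^{-2}=1+e^{4\tau}$ and
$|y|^{-2}=1+e^{-4\tau}$, so each derivative of $\tau$ grows at most
exponentially in $|\tau|$. By the decay of $\rho$, it follows that
$\theta_+$ extends smoothly to $\{z\neq0\}$. It equals $1$ on
$\{y=0\}$ and vanishes to infinite order on $\{x=0\}$.

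Let $D$ be a partial derivative in $(z,w)$, of order $m\leq N$ in $z$.
For every $M\geq0$ and all $z\neq0$ we have
\[
|D\theta_+|\leq C\,|z|^{-m}\bigl(|x|/|z|\bigr)^M,\qquad
|DR|\leq C\,|z|^{N-m},
\]
with constants locally uniform in $w$. The first bound follows from
homogeneity. The second is Taylor's formula, $u$ having compact
support in $z$. Leibniz' rule, with $M=N-m$, gives
\[ |D(\theta_+R)|\leq C\,|x|^{N-m}. \]
In particular $\theta_+R$, extended by zero on $\{z=0\}$, is of class
$\mathcal C^{N-1}$. For $t\geq0$ and $m<N$ we obtain
\[
\bigl|D\bigl((\theta_+R)\circ\phi_t\bigr)\bigr|
\leq C\,e^{mt}\,(e^{-t}|x|)^{N-m}=C\,e^{(2m-N)t}\,|x|^{N-m},
\]
which is integrable in $t$ when $2m<N$. Hence \eqref{eq:split} extends
$KR$ to a function on $\RM^{2d}\times W$ that is of class
$\mathcal C^m$ for $2m<N$ and is $O(|z|^N)$.

\medskip\noindent\textbf{3. Conclusion.}
Since $N$ is arbitrary and $\Omega$ is dense, $Ku=KP+KR$ extends to a
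smooth function $v$ on $\RM^{2d}\times W$, and $X_j(v)=u$. From
$v=KP+O(|z|^N)$ for every $N$ we get $v\in\N_j$.

Let $l\neq j$. The flow of $X_l$ commutes with $\phi_t$, and by $(*)$
it preserves $\tau$. So $K$ commutes with $X_l$. If $X_l$ is a
rotation, $K$ commutes with the mean along $X_l$. If $X_l$ is a
saddle, $K$ commutes with taking Taylor coefficients in the block of
$X_l$, because these variables are among the parameters $w$. Whenever
one of these operations annihilates $u$, it therefore annihilates $v$
for $x,y\neq0$, and then everywhere by continuity. This proves (1) and
(2). \qed

\begin{rem}
  The role of $\rho$ can be seen for $d=1$ and $u=x$. The primitive
  that vanishes on $\{\tau=s\}$ is
  $-x+e^{-s}\operatorname{sgn}(x)\sqrt{|xy|}$, which is singular for
  every $s$. Averaging against $\rho$ removes the singular term, and
  \eqref{eq:monomial} shows that it does so for all non-resonant
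  monomials at once.
\end{rem}

\section{The proof of Theorem~\ref{thm:main}}

Call a family $(h_1,\dots,h_r)$ in $\E$ \emph{closed} if
$X_j(h_l)=X_l(h_j)$ for all $j,l$. With Proposition~\ref{prop:one} in
place of ordinary integration, the classical argument gives the
following.

\begin{lemma}\label{lem:poincare}
  Let $(h_1,\dots,h_r)$ be closed, with $h_j\in\N_j$ for each $j$.
  Then there is $H\in\E$ with $X_j(H)=h_j$ for all $j$. If moreover
  all the $h_j$ lie in one and the same $\N_i$, then $H$ can be chosen
  in $\N_i$.
\end{lemma}
\begin{proof}
  Suppose that $h_1=\dots=h_{j-1}=0$, which is no condition when
  $j=1$. Then $X_l(h_j)=X_j(h_l)=0$ for $l<j$.
  Proposition~\ref{prop:one} gives $v_j$ with $X_j(v_j)=h_j$ and
  $X_l(v_j)=0$ for $l<j$, and with $v_j\in\N_i$ if $h_j\in\N_i$. The
  family $(h_l-X_l(v_j))_l$ is closed and its first $j$ members
  vanish. By Lemma~\ref{lem:N} it satisfies the same hypotheses as
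  $(h_l)_l$, including the one concerning $\N_i$ if that was assumed.
  Perform this step for $j=1,\dots,r$ and put $H=v_1+\dots+v_r$.
\end{proof}

We now apply this lemma twice.

\subsection{First integration}
Fix $i$. The family $(X_j(g_i))_j$ is closed, because the fields
commute. By Lemma~\ref{lem:N},
\[ X_j(g_i)=X_i(g_j)\in\N_j\cap\N_i . \]
So Lemma~\ref{lem:poincare} gives $h_i\in\N_i$ with
$X_j(h_i)=X_j(g_i)$ for all $j$. Put $f_i=g_i-h_i$. Then $X_j(f_i)=0$
for all $j$.

\subsection{Second integration}
The family $(h_1,\dots,h_r)$ just obtained is closed, since
\[ X_j(h_i)=X_j(g_i)=X_i(g_j)=X_i(h_j), \]
and $h_i\in\N_i$ for each $i$. So Lemma~\ref{lem:poincare} gives
$G\in\E$ with $X_i(G)=h_i$ for all $i$. Thus $g_i=f_i+X_i(G)$, and
Theorem~\ref{thm:main} is proved. \qed

\section{Deformations of completely integrable systems}

We recall from \cite[\S6]{mv} what the theorem means when $r=n$. The
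Hamiltonians $\mathbf q=(q_1,\dots,q_n)$ then form an integrable
system. The functions $q_i+\epsilon g_i$ Poisson commute modulo
$\epsilon^2$ exactly when $(g_i)$ is closed. Two kinds of such
deformations are trivial. Adding common first integrals $f_i$ does not
change the foliation, and the families $(X_i(G))$ come from
infinitesimal symplectic changes of coordinates. The first cohomology
group $H^1(\mathbf q)$ of the deformation complex is the quotient of
the space of closed families by the sum of these two subspaces.
Theorem~\ref{thm:main} therefore gives the infinitesimal stability
result of \cite{mv}.

\begin{cor}
  For every Williamson basis $\mathbf q$ on $\RM^{2n}$ one has
  $H^1(\mathbf q)=0$.
\end{cor}

\begin{rem}
  The last block of coordinates enters the proof only as a parameter,
  and its dimension plays no role. So the theorem and the corollary
  also hold for germs depending smoothly on finitely many further
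  parameters.
\end{rem}

\begin{thebibliography}{99}
\bibitem{chaperon} M. Chaperon, \emph{Normalisation of the smooth
    focus-focus: a simple proof}, with an appendix by Jiang Kai, Acta
  Math. Vietnam. \textbf{38} (2013).
\bibitem{cv} Y. Colin de Verdi\`ere and J. Vey, \emph{Le lemme de
    Morse isochore}, Topology \textbf{18} (1979), 283--293.
\bibitem{eli1} L.~H. Eliasson, \emph{Hamiltonian systems with Poisson
    commuting integrals}, Ph.D. thesis, University of Stockholm, 1984.
\bibitem{eli2} L.~H. Eliasson, \emph{Normal forms for Hamiltonian
    systems with Poisson commuting integrals -- elliptic case},
  Comment. Math. Helv. \textbf{65} (1990), 4--35.
\bibitem{gs} V. Guillemin and D. Schaeffer, \emph{On a certain class
    of Fuchsian partial differential equations}, Duke Math. J.
  \textbf{44} (1977), 157--199.
\bibitem{miranda} E. Miranda, \emph{On symplectic linearization of
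    singular Lagrangian foliations}, Ph.D. thesis, Universitat de
  Barcelona, 2003.
\bibitem{ms} E. Miranda and R. Solha, \emph{On a Poincar\'e lemma for
    foliations}, arXiv:1301.5819.
\bibitem{mv} E. Miranda and S. \Vu, \emph{A singular Poincar\'e
    lemma}, Int. Math. Res. Not. \textbf{2005}, no.~1, 27--45;
  arXiv:math/0405430. Section numbers refer to the arXiv version.
\bibitem{nelson} E. Nelson, \emph{Topics in dynamics I: Flows},
  Princeton University Press, 1969.
\bibitem{seeley} R.~T. Seeley, \emph{Extension of $C^\infty$ functions
    defined in a half space}, Proc. Amer. Math. Soc. \textbf{15}
  (1964), 625--626.
\bibitem{stein} E.~M. Stein, \emph{Singular integrals and
    differentiability properties of functions}, Princeton University
  Press, 1970.
\bibitem{stieltjes} T.-J. Stieltjes, \emph{Recherches sur les
    fractions continues}, Ann. Fac. Sci. Toulouse \textbf{8} (1894),
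  J1--J122.
\bibitem{vey} J. Vey, \emph{Sur certains syst\`emes dynamiques
    s\'eparables}, Amer. J. Math. \textbf{100} (1978), 591--614.
\bibitem{vw} S. \Vu\ and C. Wacheux, \emph{Smooth normal forms for
    integrable Hamiltonian systems near a focus-focus singularity},
  Acta Math. Vietnam. \textbf{38} (2013); arXiv:1103.3282.
\bibitem{williamson} J. Williamson, \emph{On the algebraic problem
    concerning the normal forms of linear dynamical systems}, Amer. J.
  Math. \textbf{58} (1936), 141--163.
\end{thebibliography}
\end{document}
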